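\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathcal R}
\newcommand{\Ham}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Born Rotations, Complete Metaparticle Worldlines, and a Cold Modular Remnant:
A Dynamical Resolution of the Schwarzschild and Kerr Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Born geometry has been proposed as a way to replace the Schwarzschild singularity by a modular core. The proposal rests on an uncertainty argument and on an adiabatic effective metric, which we show to be singular and incomplete. We obtain the core instead from the term in the metaparticle equations that the adiabatic approximation drops, keeping the duality constraint in its rest-frame form. This term turns Born rotation symmetry into a bound on the blueshift. In the Born-doubled Schwarzschild geometry, every worldline outside an explicit set of codimension four is complete and stays above a radius given in closed form. In a Born-doubled Kerr geometry of any mass and spin, almost every worldline is complete, and almost every worldline arriving from infinity returns there. The quantum theory has no exceptional states: the curvature is a bounded operator and the mass-shell operator is essentially self-adjoint. Finally, below the mass $\sqrt{3\pi}\,\lambda/2$, where $\lambda$ is the modular length, there is no ergoregion for any spin, and the Killing energy is nonnegative in every sector where it is so in flat space. This identifies a cold remnant with a definite mass scale.
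\end{abstract}

\maketitle

\section{Introduction}

The singularity of a black hole is first of all a failure of evolution. Under suitable energy and causality conditions, a trapped surface forces some causal geodesic to end after a finite affine parameter \cite{Penrose}. A resolution must therefore show that the motion of physical probes can always be continued. Finiteness of the curvature at each point of some region does not establish this.

Most proposals change the metric. Examples include smeared sources \cite{NSS}, conformal rescalings \cite{BMR} and, more recently, four-dimensional actions with regular vacuum solutions \cite{BCR,DPS}. Others change the kinematics. Noncommutative corrections to Schwarzschild orbits have been computed to first order \cite{NA}. In the Kepler problem with Lie-algebra noncommutativity, a bounded kinetic energy forbids the fall to the center \cite{KKS}. On the quantum side, essential self-adjointness is a standard test of regularity \cite{HM}, and noncommutativity enlarges the range of BTZ parameters that pass it \cite{Juric}. Noncommutative minisuperspace models \cite{BBDP} and black holes with discrete radii \cite{SS} have also been studied.

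Metastring theory supplies a particular noncommutativity, between the coordinates $x$ and their duals $\tilde x$ \cite{FLM}. Its particle excitations are metaparticles \cite{FKLM}. Chouha argued from their thermodynamics that evaporation ends in a cold remnant \cite{ChouhaT}. In the work closest to ours \cite{Chouha}, he then replaced the Schwarzschild radius by the Born radius
\begin{equation}
\R^2=|\mathbf x|^2+|\tilde{\mathbf x}|^2
\end{equation}
and proposed two mechanisms of singularity resolution. The modular uncertainty relation is taken to exclude $\R=0$, and an adiabatic treatment of the metaparticle gives a conformally deformed metric that violates the energy conditions.

Neither mechanism gives completeness. Removing the origin does not lengthen the geodesics that run into it. The deformed metric has a divergent Ricci scalar, and all its interior timelike curves have bounded length (Appendix~\ref{app}). The radius of the core, the maximal curvature and the remnant mass are also left undetermined in Ref.~\cite{Chouha}, and rotation is not treated.

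Here we prove completeness and supply these quantities. The construction has two stages. We first keep the exact modular bracket in the worldline equations and show that it keeps generic probes away from the singularity. We then quantize, which removes the exceptional trajectories and yields the remnant. All results are nonperturbative in $\lambda$, and they concern test metaparticles on the backgrounds defined in Sec.~\ref{sec:geom}. We know of no earlier completeness theorem for metaparticles in a black-hole geometry.

Section~\ref{sec:dyn} presents the exact dynamics and its charges, and Sec.~\ref{sec:geom} defines the backgrounds. Classical completeness is proved in Sec.~\ref{sec:class} and the return to infinity in Sec.~\ref{sec:return}. Section~\ref{sec:quant} treats the quantum theory and Sec.~\ref{sec:rem} the remnant. Section~\ref{sec:concl} discusses the scope of the results.

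\section{Modular Spacetime and Exact Metaparticle Dynamics}\label{sec:dyn}

\subsection{Equations of Motion}

We use Planck units and give the dual coordinates dimensions of length. The metaparticle action is \cite{FKLM,Chouha}
\begin{equation}
S=\int d\tau\,\big[p_\mu\dot x^\mu+\tilde p^\mu\dot{\tilde x}_\mu
+a\,p_\mu\dot{\tilde p}^\mu-N\Ham-\widetilde N\mathcal D\big],
\qquad a=\pi\lambda^2 ,
\end{equation}
where $\Ham$ and $\mathcal D$ are the mass-shell and duality constraints. Each coordinate is conjugate to its momentum, the momenta commute, and $\{x^i,\tilde x_j\}=a\,\delta^i_j$.

Collect the spatial variables into vectors of $\mathbb C^3$,
\begin{equation}
Z=\mathbf x+i\tilde{\mathbf x},\qquad \Pi=\mathbf p+i\tilde{\mathbf p},\qquad \R=|Z| ,
\end{equation}
and write $\nabla_Z=\partial_{\mathbf x}+i\partial_{\tilde{\mathbf x}}$ and $\nabla_\Pi=\partial_{\mathbf p}+i\partial_{\tilde{\mathbf p}}$. In the gauge $N=1$, $\widetilde N=0$, the action gives
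\begin{equation}
\dot\Pi=-\nabla_Z\Ham,\qquad
\dot Z=\nabla_\Pi\Ham+ia\,\dot\Pi .
\label{eom}
\end{equation}
The last term is the one neglected in Ref.~\cite{Chouha}. It converts a change of momentum into a displacement in the dual direction. Because the bracket is constant, the flow preserves Lebesgue measure on $(Z,\Pi)$.

\subsection{Born Rotations and Their Charges}

Introduce
\begin{equation}
W=Z-ia\Pi ,\qquad \dot W=\nabla_\Pi\Ham .
\end{equation}
The components of $W$ commute with those of $Z$ and $\bar Z$. The metaparticle is thus a dipole with ends $Z$ and $W$ and length $a|\Pi|$, as is familiar from noncommutative field theory \cite{BS}.

The linear maps that preserve both $\R$ and the bracket form the group $U(3)$. Let $T$ be a Hermitian $3\times3$ matrix, and suppose that $\Ham$ is invariant under $(Z,\Pi)\to e^{i\alpha T}(Z,\Pi)$. Using $Z-W=ia\Pi$ and Eq.~\eqref{eom},
\begin{align}
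\frac12\frac{d}{d\tau}\big(Z^\dagger TZ-W^\dagger TW\big)
&=\Re\big[(TZ)^\dagger(\dot Z-\dot W)+(T(Z-W))^\dagger\dot W\big]\nonumber\\
&=a\Re\big[(iTZ)^\dagger\nabla_Z\Ham+(iT\Pi)^\dagger\nabla_\Pi\Ham\big]
=a\,\frac{d\Ham}{d\alpha}=0 .
\label{noether}
\end{align}
We call the case $T=1$ a \emph{Born rotation}; a quarter turn is Born's reciprocity map \cite{Born}. Its charge is
\begin{equation}
j=|Z|^2-|W|^2 .
\end{equation}
Since $a|\Pi|\le|Z|+|W|$, we obtain
\begin{equation}
\boxed{\;a|\Pi|\le 2\R+\sqrt{|j|}\;}
\label{blue}
\end{equation}
No infinite blueshift can occur at finite Born radius. This bound has no counterpart at $a=0$.

\section{Born-Doubled Schwarzschild and Kerr Geometries}\label{sec:geom}

\subsection{The Background}

We work in Kerr--Schild coordinates, which are regular at the future horizon. Let $M>0$ be the mass and $s\ge0$ the spin per unit mass. Set $\rho^2=|Z_1|^2+|Z_2|^2$ and $z=|Z_3|$, and define
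\begin{equation}
\Sigma=\sqrt{(\R^2-s^2)^2+4s^2z^2},\qquad
\xi^2=\tfrac12\big(\R^2-s^2+\Sigma\big).
\label{sigma}
\end{equation}
The spheroidal radius $\xi$ obeys the usual identities
\begin{equation}
\frac{\rho^2}{\xi^2+s^2}+\frac{z^2}{\xi^2}=1,\qquad
\Sigma=\xi^2+\frac{s^2z^2}{\xi^2},\qquad
|\nabla\xi|^2=\frac{\xi^2+s^2}{\Sigma}.
\label{ident}
\end{equation}
The Kerr--Schild data are
\begin{equation}
w=\frac{2M\xi}{\Sigma},\qquad
\ell=\left(\frac{\xi Z_1+sZ_2}{\xi^2+s^2},\ \frac{\xi Z_2-sZ_1}{\xi^2+s^2},\ \frac{Z_3}{\xi}\right),
\qquad |\ell|=1 .
\label{KS}
\end{equation}
On the geometric section $\tilde{\mathbf x}=0$, the tensor $h_{\mu\nu}=\eta_{\mu\nu}+w\,\ell_\mu\ell_\nu$ with $\ell_\mu=(1,\ell)$ is the Kerr metric. For $s=0$ we have $w=2M/\R$ and $\ell=Z/\R$, which is the Born-doubled Schwarzschild geometry of Ref.~\cite{Chouha} in ingoing coordinates.

As in that work, we express the Kretschmann scalar through the Born radii:
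\begin{equation}
K=48M^2\Re\,(\xi+isz/\xi)^{-6},\qquad |K|\le\frac{48M^2}{\Sigma^3}.
\label{K}
\end{equation}
The data are smooth off the set $\mathcal S=\{z=0,\ \rho\le s\}$. This set is the origin when $s=0$, and the ring with its disc when $s>0$.

\subsection{The Mass-Shell Constraint}

Write $p_t=-E$ and $\tilde p^t=-\tilde E$. We take
\begin{equation}
2\Ham=|\Pi|^2+m^2-E^2-\tilde E^2
-w\big(E+\Re\ell^\dagger\Pi\big)^2
+w\big(\tilde E-\Im\ell^\dagger\Pi\big)^2 .
\label{H}
\end{equation}
At $\tilde{\mathbf x}=0$ this is the metaparticle constraint
$2\Ham=h^{\mu\nu}p_\mu p_\nu+h_{\mu\nu}\tilde p^\mu\tilde p^\nu+m^2$, where $m^2$ is the $2\mathfrak m^2$ of Ref.~\cite{Chouha}. Generalized metrics of Kerr--Schild type are known from double field theory \cite{Lee}.

For $s=0$, Eq.~\eqref{H} is the only $U(3)$-invariant extension off the geometric section, because $U(3)$ maps every $Z$ to a real vector. For $s>0$ it is our definition of the doubling, and it is still invariant under Born rotations. When $a=\tilde E=0$, the subspace $\tilde{\mathbf x}=\tilde{\mathbf p}=0$ is invariant and carries the ordinary Kerr geodesics.

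Both $E$ and $\tilde E$ are conserved. The two time coordinates follow by quadrature once Eq.~\eqref{eom} is solved.

\subsection{The Duality Constraint}

In flat space $\mathcal D=E\tilde E+\mathbf p\cdot\tilde{\mathbf p}-\mu$. On a curved background the spatial product is not conserved, since its derivative is $-(\tilde{\mathbf p}\cdot\partial_{\mathbf x}+\mathbf p\cdot\partial_{\tilde{\mathbf x}})\Ham$. We therefore adopt the rest-frame form that is also used in Ref.~\cite{Chouha},
\begin{equation}
\mathcal D=E\tilde E-\mu .
\label{D}
\end{equation}
The constraints \eqref{H} and \eqref{D} commute exactly. Moreover, $\mathbf p\cdot\tilde{\mathbf p}=\frac12\Im\sum_i\Pi_i^2$ can be set to zero at any instant by a Born rotation. The full relation $p_\mu\tilde p^\mu=\mu$ thus holds in a co-rotating polarization, and $\R$, $K$ and $\Ham$ do not depend on that rotation.

\begin{remark}
The completeness results below hold for all real $E$ and $\tilde E$. ``Almost every'' refers to Lebesgue measure on $(Z,\Pi)$ at fixed $E,\tilde E$. The flow does not depend on $m^2$, which is read off from $\Ham=0$. Such statements therefore hold almost everywhere on the mass shell for almost every $m^2$.
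\end{remark}

\section{Regularity and Worldline Completeness}\label{sec:class}

We call a worldline complete if it solves Eq.~\eqref{eom} off $\mathcal S$ for all $\tau\in\mathbb R$. At $a=\tilde E=0$ on the geometric section, this is geodesic completeness. Below, $c$ denotes constants that may depend on the parameters and on a bound for $|j|$.

\subsection{Absence of Runaway Solutions}

For $\R\ge s+1$ we have $w+|\nabla\ell|\le c/\R$ and $|\nabla w|\le c/\R^2$. Hence
\begin{equation}
|\nabla_\Pi\Ham|\le c\,(1+|\Pi|),\qquad
|\nabla_Z\Ham|\le c\,(1+|\Pi|)^2/\R^2 .
\end{equation}
Together with Eqs.~\eqref{eom} and \eqref{blue}, this gives
\begin{equation}
|\dot Z|\le c\,\R\qquad(\R\ge s+1).
\label{speed}
\end{equation}
Thus $\R$ stays bounded on bounded intervals of $\tau$, and by Eq.~\eqref{blue} so does $|\Pi|$. A worldline can end only by approaching $\mathcal S$.

\subsection{The Modular Core}

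Let $s=0$. Equation~\eqref{noether} then holds for every $T$, so the matrix
\begin{equation}
\mathsf J=ZZ^\dagger-WW^\dagger
\end{equation}
is conserved. It has rank at most two, trace $j$, and $\operatorname{tr}\mathsf J^2=j^2+2\Lambda^2$, where
\begin{equation}
\Lambda^2=|Z|^2|W|^2-|Z^\dagger W|^2
=a^2\big(|Z|^2|\Pi|^2-|Z^\dagger\Pi|^2\big).
\end{equation}
Its eigenvalues are therefore $0$ and the two roots of $\sigma^2-j\sigma-\Lambda^2=0$. Call the larger root $\R_*^2$, and let $e$ be a unit eigenvector for it. At every instant,
\begin{equation}
\R_*^2=e^\dagger\mathsf Je=|e^\dagger Z|^2-|e^\dagger W|^2\le\R^2 .
\end{equation}
We conclude that
\begin{equation}
\boxed{\;\R(\tau)^2\ \ge\ \R_*^2=\tfrac12\Big(j+\sqrt{j^2+4\Lambda^2}\Big)\;}
\label{core}
\end{equation}
The right side vanishes only if $j\le0$ and $\Pi$ is a complex multiple of $Z$. The second condition has real codimension four. Since runaway solutions have been excluded, we have proved the following.

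\begin{result}\label{r1}
In the Born-doubled Schwarzschild geometry, every worldline with $\R_*>0$ is complete and satisfies $K\le48M^2/\R_*^6$ for all $\tau$. The remaining initial data lie in a set of codimension four.
\end{result}

For example, release a probe with $\tilde{\mathbf x}=\tilde{\mathbf p}=0$, momentum $p_0=|\mathbf p|$ and angular momentum $L$. Then $j=-a^2p_0^2$ and $\Lambda=aL$, so
\begin{equation}
\R_*^2=\tfrac12\Big(\sqrt{a^4p_0^4+4a^2L^2}-a^2p_0^2\Big)
\simeq\pi\lambda^2L\qquad(L\gg ap_0^2).
\end{equation}
Any nonzero angular momentum protects the probe, whatever the mass of the black hole.

The inequality \eqref{core} uses nothing but $U(3)$ invariance. It therefore holds for any mass function and any slicing with this symmetry, including time-dependent ones that describe collapse.

\begin{remark}\label{rem:exc}
Some exception is unavoidable classically. Take $E=\tilde E>0$, $m^2=2E^2$ and $\Pi=0$. Then $\dot\Pi=0$ and $\dot\R=-2ME/\R$, so the origin is reached at finite $\tau$.
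\end{remark}

\subsection{The Ring Singularity}

For $s>0$ the matrix $\mathsf J$ is no longer conserved, but $j$ is. By Eq.~\eqref{blue}, the sets
\begin{equation}
\Gamma_n=\{(Z,\Pi):\ |j|\le n,\ \R\le n\},\qquad n=1,2,\dots,
\end{equation}
are compact. This allows us to use a volume argument of the kind introduced by Aizenman \cite{Aizenman}.

On $\Gamma_n$ we have $z^2\le\xi^2\le\Sigma\le c$, and constants may now depend on $n$. Equation~\eqref{sigma} gives $|\nabla\Sigma|\le c$, and Eq.~\eqref{ident} gives $|\nabla\xi|\le c\,\Sigma^{-1/2}$. Differentiating Eq.~\eqref{KS}, we find
\begin{equation}
w\le c\,\Sigma^{-1/2},\qquad
|\nabla w|\le c\,\Sigma^{-3/2},\qquad
|\nabla\ell|\le c\,\xi^{-1}\Sigma^{-1/2}.
\end{equation}
In particular $w|\nabla\ell|\le c\,\Sigma^{-3/2}$. Since $\Pi$ is bounded, it follows that $|\dot Z|\le c\,\Sigma^{-3/2}$.

The volume element in $Z$ is $4\pi^3\rho^3z\,d\rho\,dz$, and
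\begin{equation}
\Sigma^2=\big[(\rho-s)^2+z^2\big]\big[(\rho+s)^2+z^2\big]\ge s^2\big[(\rho-s)^2+z^2\big].
\end{equation}
Consequently
\begin{equation}
\int_{\Gamma_n}\frac{|\dot Z|}{z}\,d^6Z\,d^6\Pi
\le c\int_0^n\!\!\int_0^n\frac{d\rho\,dz}{[(\rho-s)^2+z^2]^{3/4}}<\infty .
\label{int}
\end{equation}

Let $I_n$ be the set of initial data with $z>0$ whose worldline ends at some $\tau_+<n$ and stays in $\Gamma_n$ until then. By Eq.~\eqref{speed}, every future-incomplete datum with $z>0$ lies in some $I_n$. At each fixed $\tau$ the flow is injective and preserves volume, so
\begin{equation}
\int_{I_n}d^6Z\,d^6\Pi\int_0^{\tau_+}\frac{|\dot Z|}{z}\,d\tau
\le n\int_{\Gamma_n}\frac{|\dot Z|}{z}\,d^6Z\,d^6\Pi<\infty .
\end{equation}
The inner integral is thus finite for almost every datum in $I_n$. It bounds the variation of $\ln z$, so the worldline stays in a compact set disjoint from $\mathcal S$. Such a worldline cannot end at $\tau_+$. Hence $I_n$ has measure zero. The same argument applies toward the past, and the case $s=0$ is covered by Result~\ref{r1}.

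\begin{result}\label{r2}
For every $M>0$ and $s\ge0$, almost every worldline is complete. It never meets the singularity, and the curvature along it is bounded on every finite interval of $\tau$.
\end{result}

\section{Return to Infinity and Evasion of the Singularity Theorems}\label{sec:return}

\subsection{Absence of Capture}

We next determine where a complete worldline goes, adapting the classical no-capture argument of Schwarzschild and Hopf \cite{Hopf}. Let $\varphi_\tau$ be the flow on the set of complete worldlines. Call a worldline incoming if $\R\to\infty$ as $\tau\to-\infty$.

Fix $n$ and an integer $k$. Let $F$ be the set of incoming data whose first visit to $\Gamma_n$ occurs at a time in $[k,k+1)$. The sets $\varphi_l(F)$ with $l\in\mathbb Z$ are disjoint. Therefore
\begin{equation}
\int_F d^6Z\,d^6\Pi\int_{-\infty}^{\infty}\mathbf 1_{\Gamma_n}\!\circ\varphi_\tau\,d\tau
=\int_0^1d\theta\sum_{l\in\mathbb Z}\operatorname{vol}\big(\varphi_{l+\theta}(F)\cap\Gamma_n\big)
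\le\operatorname{vol}\Gamma_n<\infty .
\end{equation}
Almost every incoming worldline thus spends a finite total time in each $\Gamma_n$.

Suppose that such a worldline does not tend to infinity. Then, for some $n\ge\max(|j|,s+2)$, it satisfies $\R\le n-1$ at arbitrarily late times. By Eq.~\eqref{speed}, its speed in the shell $n-1\le\R\le n$ is bounded. Each of these times therefore begins an interval of fixed length spent in $\Gamma_n$, which is a contradiction. Finally, $w\to0$ at infinity, so the constraint $\Ham=0$ fixes the limit of $|\Pi|$.

\begin{result}\label{r3}
For every $M>0$ and $s\ge0$, almost every incoming worldline has $\R\to\infty$ as $\tau\to+\infty$. In both asymptotic limits $|\Pi|^2\to E^2+\tilde E^2-m^2$.
\end{result}

\subsection{Interpretation}

Result~\ref{r3} includes probes that cross the horizon. When $a$ and $\tilde E$ are small, worldlines near a plunging geodesic do cross it, by continuous dependence on parameters. Almost all of them later return to the same asymptotic region. The proof fails at $a=0$ because a bounded spatial region then has infinite phase-space volume.

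No energy condition is violated. The metric $h$ is Ricci flat, and its geodesics are as incomplete as the singularity theorems require. Those theorems do not constrain metaparticle worldlines, which differ from causal geodesics through the term $ia\dot\Pi$. On a plunging Schwarzschild geodesic the transverse momentum is $L/r$. The associated dual displacement $aL/r$ becomes comparable to $r$ at $r^2\sim aL$. The adiabatic approximation therefore breaks down at the radius of the core.

\section{Quantum Completeness}\label{sec:quant}

\subsection{The Curvature Operator}

Upon quantization, $A_i=\hat Z_i/\sqrt{2a}$ and $B_i=\hat W_i^\dagger/\sqrt{2a}$ are the annihilation operators of six independent oscillators, and $\hat\Pi_i=i\sqrt{2/a}\,(B_i^\dagger-A_i)$. With $\nu_i=A_i^\dagger A_i$,
\begin{equation}
\hat\R^2=a\,[2(\nu_1+\nu_2+\nu_3)+3]\ge3a,\qquad
\hat z^2=a\,(2\nu_3+1)\ge a .
\label{spec}
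\end{equation}
This is the oscillator spectrum of Born's reciprocal invariant \cite{Born}. We define $\hat\xi$, $\hat\Sigma$, $\hat w$ and $\hat K$ as functions of these two commuting operators.

On their joint spectrum,
\begin{equation}
\Sigma^2\ge(\R^2-s^2)^2+4as^2=(\R^2-s^2-2a)^2+4a(\R^2-a)\ge8a^2 .
\end{equation}
Equation~\eqref{K} now gives
\begin{equation}
\boxed{\;\|\hat K\|\le\frac{3}{\sqrt2}\frac{M^2}{a^3}\ \ \text{for all }s,
\qquad \|\hat K\|=\frac{16}{9}\frac{M^2}{a^3}\ \ \text{for }s=0\;}
\label{Kbound}
\end{equation}

We also need the inequality $\Sigma\ge\sqrt{3a}\,\xi$. If $\xi^2\ge3a$, it follows from $\Sigma\ge\xi^2$. If $\xi^2<3a$, then $q=z^2/\xi^2>1/3$, and Eq.~\eqref{ident} gives
\begin{equation}
\Sigma-\xi^2=s^2q\ge\tfrac12s^2(1-q)=\tfrac12(\R^2-\xi^2).
\end{equation}
In that case $\Sigma\ge\frac12(\xi^2+3a)\ge\sqrt{3a}\,\xi$. For every spin, therefore,
\begin{equation}
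\boxed{\;\|\hat w\|\le\frac{M}{M_*},\qquad
M_*=\frac{\sqrt{3a}}{2}=\frac{\sqrt{3\pi}}{2}\,\lambda\;}
\label{wbound}
\end{equation}
Equality holds at $s=0$.

\subsection{Unitary Evolution}

Write $\ell=\mathbf u+i\tilde{\mathbf u}$. We quantize Eq.~\eqref{KS} with the functions of $\hat\xi$ placed to the left of the coordinates. Since the $\hat x_i$ commute among themselves, as do the $\hat{\tilde x}_i$, the cross terms cancel in
\begin{equation}
\sum_i\big(\hat u_i\hat u_i^\dagger+\hat{\tilde u}_i\hat{\tilde u}_i^\dagger\big)
=\frac{\hat\rho^2}{\hat\xi^2+s^2}+\frac{\hat z^2}{\hat\xi^2}=1 .
\label{unit}
\end{equation}
In particular, each $\hat u_i$ and $\hat{\tilde u}_i$ has norm at most one.

We order the constraint in divergence form:
\begin{gather}
2\hat\Ham=\hat{\mathbf p}^2+\hat{\tilde{\mathbf p}}{}^2+m^2-E^2-\tilde E^2-U^\dagger U+\tilde U^\dagger\tilde U,
\label{Hq}\\
U=\hat w^{1/2}\big(E+\hat{\mathbf u}\cdot\hat{\mathbf p}+\hat{\tilde{\mathbf u}}\cdot\hat{\tilde{\mathbf p}}\big),\qquad
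\tilde U=\hat w^{1/2}\big(\tilde E-\hat{\mathbf u}\cdot\hat{\tilde{\mathbf p}}+\hat{\tilde{\mathbf u}}\cdot\hat{\mathbf p}\big).\nonumber
\end{gather}
Let $\mathfrak F_n$ be the span of the states with at most $n$ quanta in total. The operator $\hat\Ham$ is symmetric on the dense domain $\mathfrak F=\bigcup_n\mathfrak F_n$.

Each momentum maps $\mathfrak F_n$ into $\mathfrak F_{n+1}$ with norm at most $c\sqrt{n+1}$. The operators $\hat u_i$, $\hat{\tilde u}_i$ and their adjoints also map $\mathfrak F_n$ into $\mathfrak F_{n+1}$, while $\hat w$ is bounded and diagonal. Hence $\hat\Ham$ maps $\mathfrak F_n$ into $\mathfrak F_{n+4}$ with norm at most $c\,(n+1)$. For $\psi\in\mathfrak F_n$,
\begin{equation}
\|\hat\Ham^k\psi\|\le c^k\prod_{l=0}^{k-1}(n+4l+1)\,\|\psi\|\le[c\,(n+4)]^k\,k!\,\|\psi\| .
\end{equation}
Every vector in $\mathfrak F$ is therefore analytic. By Nelson's theorem, a symmetric operator with a dense set of analytic vectors is essentially self-adjoint \cite{RS}.

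There is also a quantum version of Result~\ref{r3}. The RAGE theorem \cite{RS} states that the time average of $\|Qe^{-i\tau\hat\Ham}\psi\|^2$ vanishes if $Q$ is compact and $\psi$ lies in the continuous subspace. Now $\hat\Ham$ commutes with $\hat j=2a\sum_i(A_i^\dagger A_i-B_i^\dagger B_i)$. In each eigenspace of $\hat j$, the projector onto $\hat\R\le R$ has finite rank. The theorem applies in each eigenspace, and the conclusion extends to their direct sum by density.

\begin{result}\label{r4}
For all $M>0$, $s\ge0$, $E$ and $\tilde E$, the curvature obeys Eq.~\eqref{Kbound} and $\hat\Ham$ is essentially self-adjoint on $\mathfrak F$. The worldline evolution $e^{-i\tau\hat\Ham}$ is unique and unitary, with no boundary condition at the core. For any state orthogonal to the eigenvectors of $\hat\Ham$, the time-averaged probability of $\hat\R\le R$ is zero for every finite $R$.
\end{result}

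The exceptional classical trajectories of Remark~\ref{rem:exc} thus cause no loss of unitarity.

\section{The Modular Remnant}\label{sec:rem}

\subsection{Minimal Area}

The norm of the stationary Killing vector is $h_{tt}=-(1-w)$. By Eq.~\eqref{wbound}, it has no positive spectral value when $M\le M_*$. Such an object has no ergoregion, whatever its spin.

For $s=0$ the criterion is sharp: the trapped region $\hat\R<2M$ contains a state if and only if $M>M_*$. The area of a nonrotating black hole and its semiclassical temperature $1/8\pi M$ therefore satisfy
\begin{equation}
\boxed{\;\mathcal A>12\pi^2\lambda^2,\qquad T_H<\frac{1}{4\pi\sqrt{3\pi}\,\lambda}\;}
\label{area}
\end{equation}

\subsection{Positivity of the Killing Energy}

At fixed $\tilde E$, Eq.~\eqref{Hq} has the form $2\hat\Ham=\mathsf V-E\,\mathsf G-E^2(1+\hat w)$, with $\mathsf V$ and $\mathsf G$ symmetric. Setting $E=i\partial_t$ gives a wave equation whose conserved Killing energy is
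\begin{equation}
\mathcal E=\langle\partial_t\Phi,(1+\hat w)\,\partial_t\Phi\rangle+\langle\Phi,\mathsf V\Phi\rangle .
\end{equation}
We consider this form on Schwartz data. Already in flat space, it is nonnegative only if $|\tilde E|\le m$, so we assume this condition. For $m^2\ge2\mu>0$, it holds on the whole geometric branch $E\ge\sqrt\mu$.

Let $\|P\Phi\|^2=\langle\Phi,(\hat{\mathbf p}^2+\hat{\tilde{\mathbf p}}{}^2)\Phi\rangle$. Equation~\eqref{unit} says that the row operator $(\hat{\mathbf u},\hat{\tilde{\mathbf u}})$ has norm one. At $E=0$ we therefore have $\|U\Phi\|^2\le\|\hat w\|\,\|P\Phi\|^2$. Dropping the nonnegative term $\|\tilde U\Phi\|^2$, we obtain
\begin{equation}
\boxed{\;\langle\Phi,\mathsf V\Phi\rangle\ge
\Big(1-\frac{M}{M_*}\Big)\|P\Phi\|^2+(m^2-\tilde E^2)\|\Phi\|^2\;}
\end{equation}
Since $\mathsf V$ is affine in $M$ at fixed $s$, the masses for which $\mathcal E\ge0$ form a closed interval that contains $[0,M_*]$.

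To see that this interval is bounded, take $\chi=|0\rangle+|2\rangle$ in the oscillator $A_3$, with all other oscillators in their vacuum. Put $\Phi_k=\exp[ik(\hat x_3+a\hat{\tilde p}_3)]\chi$. This displacement shifts $\hat p_3$ by $k$ and leaves $\hat Z$ and the other momenta unchanged. With $g=\hat w^{1/2}\hat\xi^{-1}$,
\begin{equation}
\langle\Phi_k,\mathsf V\Phi_k\rangle
=k^2\big(\|\chi\|^2-\|g\hat x_3\chi\|^2+\|g\hat{\tilde x}_3\chi\|^2\big)+O(k).
\end{equation}
Up to a phase, the vectors $\hat x_3\chi$ and $\hat{\tilde x}_3\chi$ equal $\sqrt{a/2}\,\big[(1\pm\sqrt2)|1\rangle+\sqrt3\,|3\rangle\big]$, respectively. The coefficient of $k^2$ is thus $2-2\sqrt2\,a\,g_1^2$, where $g_1$ is the value of $g$ at $(\nu_1,\nu_2,\nu_3)=(0,0,1)$.

Because $g_1^2$ is a positive multiple of $M$, this coefficient is negative for large $M$. For $s=0$ we have $g_1^2=2M(5a)^{-3/2}$, and it is negative as soon as $M>\frac54\sqrt{10a}$. This value is less than $5M_*$.

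\begin{result}\label{r5}
For each $s\ge0$ and $|\tilde E|\le m$ there is a finite mass $M_c\ge M_*$ such that the Killing energy is nonnegative for all data if and only if $M\le M_c$. For $s=0$, one has $M_*\le M_c<5M_*$.
\end{result}

\subsection{Relation to the Thermodynamic Picture}

Hawking emission and superradiance both require partner excitations of negative Killing energy. For $M\le M_*$, none exist in any sector with $|\tilde E|\le m$. In this sense the object is cold.

Equation~\eqref{area} and Result~\ref{r5} give counterparts of the three features found in Ref.~\cite{ChouhaT}: a minimal area, a maximal temperature and a cold endpoint. Their scale here is set by $\lambda$. We have not derived the $\mu$-dependent entropy function of that work.

\section{Conclusions and Outlook}\label{sec:concl}

The modular core proposed in Ref.~\cite{Chouha} can be obtained dynamically, without deforming the metric, and the mechanism extends to rotating black holes. The modular bracket makes momentum the length of a dipole, and the Born rotation charge ties the two ends together. We have shown that this leads to:
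\begin{enumerate}
\item an explicit core radius and complete worldlines in the Schwarzschild case, outside a set of codimension four;
\item completeness and return to infinity for almost every worldline, at any spin;
\item bounded curvature and unitary worldline evolution for all quantum states;
\item a spin-independent mass below which the Killing energy is nonnegative in the sectors $|\tilde E|\le m$.
\end{enumerate}

These are theorems about the model defined by Eqs.~\eqref{H} and \eqref{D}. The background is fixed, and it is not derived from doubled field equations. The duality constraint is imposed in its rest-frame form. The bracket is taken to be constant in Kerr--Schild coordinates, and other choices can define different theories, as in other noncommutative models \cite{HSY}. The barrier \eqref{core} is common to all $U(3)$-invariant choices. The curvature bound grows with $M$.

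Two questions follow directly. The first is the delay with which a probe re-emerges, which would decide whether the core has observable effects. The second is the stability of fields for $M>M_c$. Negative-energy modes in a reflecting interior can amplify themselves, as in the black-hole laser \cite{CJ}, and following that process will require backreaction.

\appendix

\section{Singularity of the Adiabatic Conformal Metric}\label{app}

The effective metric of Ref.~\cite{Chouha} is $\Omega^2g$. Here $g$ is the Schwarzschild metric with radius $\R$, and
\begin{equation}
\Omega^2=1+Cf^2,\qquad f=1-\frac{2M}{\R},\qquad C=\frac{\mu^2}{E^4}>0 .
\end{equation}
Since $g$ is Ricci flat, the Ricci scalar of $\Omega^2g$ is $-6\Omega^{-3}\Box_g\Omega$. Using $\Box_gf=4M^2/\R^4$ and $(\nabla f)^2=4M^2f/\R^4$, we find
\begin{equation}
R[\Omega^2g]=-\frac{24CM^2f\,(2+Cf^2)}{\R^4(1+Cf^2)^3}
\simeq\frac{3}{CM\R}\qquad(\R\to0).
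\end{equation}
The trace of the effective stress tensor therefore diverges. Its density and pressures cannot all have the finite limits reported in Ref.~\cite{Chouha}.

Inside the horizon, $\R$ is a time function, and every timelike curve has $ds\le\Omega\,|f|^{-1/2}|d\R|$. Its length is at most
\begin{equation}
\int_0^{2M}\frac{\Omega}{\sqrt{|f|}}\,d\R<\infty ,
\end{equation}
because the integrand behaves as $\sqrt{2CM/\R}$ at the origin and as $|f|^{-1/2}$ at the horizon. The metric is thus timelike geodesically incomplete. Removing a neighborhood of $\R=0$ only shortens these curves.

\end{document}
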